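\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I_s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Generic stickiness follows from the maximum principle]{Generic
stickiness of planar nonlocal minimal graphs follows from the maximum
principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipierro, Savin and Valdinoci proved that a planar nonlocal minimal graph which
attains its datum continuously at a boundary point develops a jump there as
soon as the far-away datum is raised. We give a short proof of this theorem
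which uses no boundary regularity theory.

By sliding along an explicit vector field, holomorphic near the boundary point
on the side of the domain, we show that two ordered graphs which are both
continuous at that point are separated by a definite angle. If the theorem
failed, there would be arbitrarily many such graphs, and there is no room for
all the angles.

The argument also lowers the regularity required of the datum from
$C^{1,\alpha}$, with $\alpha>s$, to~$C^1$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of nonlocal minimal surfaces, initiated in~\cite{CRS}, studies sets
which minimize a long range interaction with their complement. In the plane,
for $s\in(0,1)$, the interaction of two disjoint measurable sets and the
$s$-perimeter of a set~$E$ in a bounded Lipschitz domain~$Q$ are
$$ \I(A,B):=\iint_{A\times B}\frac{dy\,dz}{|y-z|^{2+s}},\qquad
{\rm Per}_s(E;Q):=\I(E\cap Q,E^c)+\I(E\setminus Q,E^c\cap Q).$$
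The set $E$ is $s$-minimal in~$Q$ if ${\rm Per}_s(E;Q)$ is finite and cannot be
lowered by changing~$E$ inside~$Q$. It is locally $s$-minimal in an open
set~$\Omega$ if this holds for every such $Q\Subset\Omega$. The first variation
of the $s$-perimeter is the nonlocal curvature
$$ H_E(p):=\lim_{\delta\searrow0}\int_{\R^2\setminus B_\delta(p)}
\frac{\chi_{E^c}(z)-\chi_E(z)}{|z-p|^{2+s}}\,dz .$$

Throughout the paper $\Omega:=(0,1)\times\R$, and we identify $z=(z_1,z_2)$
with $z_1+iz_2\in\CC$. We call $u:\R\to\R$ an \emph{$s$-minimal graph} if its
subgraph $\{z_2<u(z_1)\}$ is locally $s$-minimal in~$\Omega$. The following
results form the background of this paper.
\begin{itemize}
\item \emph{Dirichlet problem:} minimizers with continuous graphical data are
graphs~\cite{DSV16}. Existence, uniqueness and comparison principles can be
found in~\cite{CL}.
\item \emph{Interior regularity:} nonlocal minimal graphs are smooth inside the
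domain, see~\cite{SV,BFV} for the plane and~\cite{CC} for all dimensions.
\item \emph{Stickiness:} the graph may jump at the boundary even if the datum
is smooth, and this already happens for small perturbations of a straight
line~\cite{DSV17}. Near a jump, the minimizer solves an obstacle problem,
studied in~\cite{CDSS}.
\item \emph{Points of boundary continuity:} where there is no jump, the graph
is differentiable across the boundary. See~\cite{DSV20a} for the plane and,
for locally flat data, \cite{DSV20b,DSV26} for higher dimensions.
\end{itemize}

The main theorem of Dipierro, Savin and Valdinoci in~\cite{DSV20a} says that in
the plane a jump is the rule and continuity the exception. Our purpose is to
give a short proof of it, in the following form.

\begin{theorem}[Generic stickiness]\label{MAIN}
Let $d>0$, and let $v,\varphi:\R\to\R$ be continuous. Suppose that
$v\in C^1([-d,0])$, and that $\varphi\ge0$, $\varphi\not\equiv0$ and
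$\varphi=0$ in $(-d,1+d)$. For $t\ge0$, let $u_t$ be the $s$-minimal graph
which equals $v+t\varphi$ in $\R\setminus(0,1)$. If
\begin{equation}\label{HYP}
\lim_{x\searrow0}u_0(x)=v(0),
\end{equation}
then
\begin{equation}\label{JUMP}
\limsup_{x\searrow0}u_t(x)>v(0)\qquad\text{for every }t>0.
\end{equation}
\end{theorem}

Theorem~1.1 of~\cite{DSV20a} is the case $v,\varphi\in C^{1,\alpha}(\R)$ with
$\alpha\in(s,1)$. The proof given there, which is surveyed in~\cite{DDFV} and is
the only one known to us, compares the equations of $u_0$ and $u_t$ \emph{at
the boundary point}. This requires showing that a continuous solution is
$C^{1,\gamma}$ across the boundary for some $\gamma>s$. That result rests on a
double blow-up with a monotonicity formula, the regularity theory for the
obstacle problem, a boundary Harnack inequality, an improvement of flatness, and
a bootstrap based on boundary expansions for the fractional Laplacian.

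We use none of these tools (and we do not recover the boundary regularity
theorem of~\cite{DSV20a}). Our proof evaluates the equation \emph{only at
interior points}. It takes from the literature just two standard qualitative
facts about an $s$-minimal graph $u$ with subgraph~$E$, both of which are also
used in~\cite{DSV20a}:
\begin{itemize}
\item[(F1)] Up to a null set, $u\in C^\infty((0,1))$, and $H_E=0$ at every
point of $(\partial E)\cap\Omega$. See \cite[Theorem~1.1]{CC} and
\cite[Theorem~5.1]{CRS}, or \cite[Theorem~1.10]{CL}. We always work with the
smooth representative.
\item[(F2)] If $u$ is continuous in $\R\setminus(0,1)$, then it is bounded in
$(0,1)$. See \cite[Lemma~3.3]{DSV16}.
\end{itemize}

The main step is the next result. Roughly speaking, it says that if two ordered
graphs are both continuous at the origin, then at small scales the lower one can
be rotated by a fixed angle without crossing the upper one.

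\begin{theorem}[Ordered continuous graphs are separated by a definite
angle]\label{ANGLE}
Let $v\in C^1([-d,0])$ with $v(0)=0$. There exist $\theta_0>0$ and smooth vector
fields $X_\e:\CC\to\CC$, defined for small $\e>0$, which depend only on $s$,
$d$ and~$v$, satisfy
\begin{equation}\label{LIM}
\lim_{\e\searrow0}\frac{X_\e(\sqrt\e\,z)}{\sqrt\e}=\frac{iz}2
\qquad\text{locally uniformly in }\CC\setminus\{0\},
\end{equation}
and have the following property.

Let $u\le w$ be $s$-minimal graphs, with subgraphs $E\subseteq F$, such that
\begin{equation}\label{PAIR}
u=w=v\ \text{ in }[-d,0],\qquad u<w\ \text{ in }(0,1),\qquad
\lim_{x\searrow0}u(x)=\lim_{x\searrow0}w(x)=0.
\end{equation}
Then, if $\e$ is small enough (depending also on $u$ and~$w$),
\begin{equation}\label{INCL}
z+\theta X_\e(z)\in F+i\e\qquad
\text{for all }z\in E\text{ and all }\theta\in[0,\theta_0].
\end{equation}
\end{theorem}

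The point is that $\theta_0$ does not depend on how close $u$ and $w$ are. If
\eqref{JUMP} failed, Theorem~\ref{ANGLE} would apply to each consecutive pair
among $u_0,u_{t/N},u_{2t/N},\dots,u_t$. For large~$N$, the $N$ rotations would
carry a point lying below the datum to a point lying above it, which is absurd.

Let us describe the idea behind Theorem~\ref{ANGLE}. We deform $E$ by a
regularized version of the spiral map $z\mapsto z+i\tau z\log(1/z)$, and
increase $\tau=\theta/|\log\e|$ until a contact occurs. Since $u<w$ and $\tau$
is tiny, the contact is at a small distance $R$ from the origin. Since the map
is conformal, the nonlocal curvature that it creates is controlled by its second
derivatives, \emph{however irregular $E$ may be}, and is at most of order
$\tau R^{-s}$. On the other hand, the map turns the exterior datum downwards and
opens a wedge of angle about $\tau|\log R|$ between the two sets. The wedge
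contributes $\tau|\log R|\,R^{-s}$ to the difference of the curvatures, and the
logarithm gives a contradiction.

Several ingredients have precedents. The comparison of nonlocal curvatures at a
first contact point is standard, see~\cite{CRS,DSV16}. The fact that a wedge of
angle $a$ contributes $aR^{-s}$ is the mechanism of the corner barrier in
\cite[Section~7]{DSV20a}, see also~\cite{DSV17}. The effect of diffeomorphisms
on the nonlocal curvature of regular sets was studied in~\cite{Coz}, and
logarithmic spirals are the classical example of maps with small strain and
large rotation~\cite{John}. What we add is the use of a conformal deformation of
the unknown solution as a barrier, together with the summation of the angles.

\medskip

Section~\ref{SCONF} estimates the curvature created by a conformal map, and
Section~\ref{SFIELD} constructs~$X_\e$. Theorems~\ref{ANGLE} and~\ref{MAIN} are
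proved in Sections~\ref{SSLIDE} and~\ref{SMAIN}. Appendix~\ref{SCOMP} contains,
for completeness, a proof of the known comparison principle that orders the
graphs~$u_t$.

\section{Nonlocal curvature and conformal maps}\label{SCONF}

The equation $H_E=0$ is invariant under similarities. The following lemma
measures the error made by a map which is a similarity to first order at the
point under consideration. Its constant does not depend on the set.

\begin{lemma}\label{CONF}
Let $\Phi:\CC\to\CC$ be smooth, equal to the identity outside a compact set,
and such that $|D\Phi-I|\le\frac12$ in the operator norm. Suppose that
$D\Phi(p)$ is the multiplication by a complex number~$a$. If $E$ is a measurable
set with $H_E(p)=0$, then $H_{\Phi(E)}(\Phi(p))$ exists and
$$ \big|H_{\Phi(E)}(\Phi(p))\big|\le
C\int_{\R^2}\frac{|D^2\Phi(z)|}{|z-p|^{1+s}}\,dz,$$
with $C$ depending only on~$s$.
\end{lemma}

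\begin{proof}
The map $\Phi$ is a diffeomorphism, and both $|a|$ and
$|\Phi(z)-\Phi(p)|/|z-p|$ lie in $[\frac12,\frac32]$. Let $q:=\Phi(p)$ and
$$ k(z):=\det D\Phi(z)\,\left(\frac{|z-p|}{|\Phi(z)-q|}\right)^{2+s},\qquad
\omega(z):=\int_{[p,z]}|D^2\Phi|\,d\mathcal H^1 .$$
On the segment $[p,z]$ we have $|D\Phi-D\Phi(p)|\le\omega(z)$. Hence
$\det D\Phi(z)$ differs from $|a|^2$, and $|\Phi(z)-q|/|z-p|$ differs from
$|a|$, by at most $C\omega(z)$. It follows that
$\big|k(z)-|a|^{-s}\big|\le C\omega(z)$. Moreover, by polar coordinates and
Fubini's Theorem,
\begin{equation}\label{FUB}
\int_{\R^2}\frac{\omega(z)\,dz}{|z-p|^{2+s}}
=\int_{S^1}\int_0^\infty\!\!\int_0^r
\frac{|D^2\Phi(p+\tau e)|}{r^{1+s}}\,d\tau\,dr\,de
=\frac1s\int_{\R^2}\frac{|D^2\Phi(z)|}{|z-p|^{1+s}}\,dz.
\end{equation}

The sets $\Phi(B_\delta(p))$ and $B_{|a|\delta}(q)$ differ only within distance
$O(\delta^2)$ of $\partial B_{|a|\delta}(q)$, and this region contributes
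$O(\delta^{1-s})$ to the integral defining $H_{\Phi(E)}(q)$. So we may compute
the principal value by removing $\Phi(B_\delta(p))$. Changing variables and
subtracting $|a|^{-s}H_E(p)=0$, we obtain
$$ H_{\Phi(E)}(q)=\int_{\R^2}\big(\chi_{E^c}(z)-\chi_E(z)\big)\,
\frac{k(z)-|a|^{-s}}{|z-p|^{2+s}}\,dz.$$
By~\eqref{FUB}, this integral converges absolutely and satisfies the stated
bound.
\end{proof}

\section{A spiral-like vector field}\label{SFIELD}

We now regularize and localize the field $iz\log(1/z)$. We also make it vanish
at the points $0$ and~$i\e$, where the boundaries of $E$ and of $F+i\e$ enter
the slab. This is what will force the contact points into the interior.

In this section and the next one, $v\in C^1([-d,0])$ with $v(0)=0$, and
$$ \ell:=v'(0),\qquad m(z):=\sqrt{|z|^2+\e^2}.$$
The letters $C$ and $c$ denote positive constants depending only on $s$, $d$
and~$v$.

\begin{lemma}\label{FIELD}
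There exist $\rho\in\big(0,\frac1{10}\min\{d,1\}\big)$ and, for
$\e\in(0,\rho)$, fields $X=X_\e\in C^\infty_c(B_{2\rho},\CC)$ which
satisfy~\eqref{LIM} and the following properties.
\begin{itemize}
\item[(i)] $X$ is holomorphic in $B_\rho\cap\{z_1>0\}$, and $X(0)=X(i\e)=0$.
\item[(ii)] We have
$$ |X|\le\frac{C}{|\log\e|},\qquad |DX|\le C,\qquad
|D^2X|\le C\left(\frac1{m\,|\log\e|}+\frac{\e^2}{m^3}\right).$$
\item[(iii)] If $x,\xi\in[-2\rho,0]$ and $z=x+iv(x)\in B_{2\rho}$, then
$$ {\rm Im}\,X(z)-v'(\xi)\,{\rm Re}\,X(z)\le
C\e-\frac{|x|\,|\log m(z)|}{2\,|\log\e|}\,\chi_{B_\rho}(z).$$
\end{itemize}
\end{lemma}

\begin{proof}
We first extend $-\log(z+\e)$ from $\{z_1\ge0\}$ to the whole plane. Fix
$\psi\in C^\infty(\R,[0,1])$ with $\psi=0$ in $(-\infty,-\frac14]$ and $\psi=1$
in $[0,+\infty)$. Using the principal branch of the logarithm, set
$$ L(z):=-\log m+\psi\Big(\frac{z_1}{m}\Big)\,\log\frac{m}{z+\e}.$$
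In the region $\{z_1\ge-m/4\}$ we have $z+\e\notin(-\infty,0]$, and
$|z+\e|^2=m^2+2\e z_1$ lies between $m^2/2$ and~$2m^2$. Thus $L$ is smooth, it
equals $-\log(z+\e)$ in $\{z_1\ge0\}$, and
\begin{equation}\label{LB}
|L+\log m|+m\,|DL|+m^2\,|D^2L|\le C_0
\end{equation}
for an absolute constant~$C_0$. Next we set
$$ P(z):=z-(1+i)\,\e+(1+i)\,\e^2e^{L(z)},\qquad\text{so that}\qquad
P(z)=\frac{z\,(z-i\e)}{z+\e}\quad\text{in }\{z_1\ge0\}.$$
By~\eqref{LB}, $|D^ke^L|\le Cm^{-1-k}$ for $k=0,1,2$. Since $\e\le m$, this gives
\begin{equation}\label{PB}
|P-z|\le C\e,\qquad |P|\le Cm,\qquad |DP|\le C,\qquad
|D^2P|\le\frac{C\e^2}{m^3}.
\end{equation}
Finally, we take $\zeta\in C^\infty_c(B_{2\rho},[0,1])$ with $\zeta=1$ in
$B_\rho$, where $\rho$ is chosen below, and define
$$ X:=\frac{i\,\zeta\,P\,L}{|\log\e|}.$$

Property~(i) is clear. In $B_{2\rho}$ we have $\e\le m\le3\rho<1/e$, and
therefore $|L|\le C|\log m|\le C|\log\e|$. Then (ii) follows from \eqref{LB},
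\eqref{PB} and the product rule. Here, the terms containing derivatives of
$\zeta$ are supported where $m\ge\rho$, and there $PL$ and $D(PL)$ are bounded
by~$C$.

For $z$ in a compact subset of $\CC\setminus\{0\}$ we have
$P(\sqrt\e z)=\sqrt\e z+O(\e)$ and $L(\sqrt\e z)=\frac12|\log\e|+O(1)$. This
proves~\eqref{LIM}.

To prove~(iii), let $o(1)$ denote quantities which tend to zero with~$\rho$,
uniformly in $\e$, $x$ and~$\xi$. Since $v$ is $C^1$, we have
$iz=x\,(i-\ell+o(1))$ and $v'(\xi)=\ell+o(1)$. By~\eqref{LB},
$L=|\log m|\,(1+o(1))$ in $B_{2\rho}$. Using $|P-z|\le C\e$, we find that
$$ {\rm Im}\,X(z)-v'(\xi)\,{\rm Re}\,X(z)\le
C\e+\frac{\zeta(z)\,x\,|\log m(z)|}{|\log\e|}\,\big(1+\ell^2+o(1)\big).$$
We fix $\rho$ so small that the last factor is at least~$\frac12$. Since
$x\le0$ and $\zeta\ge\chi_{B_\rho}$, we obtain~(iii).
\end{proof}

\section{Sliding along the spiral, and proof of
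Theorem~\ref{ANGLE}}\label{SSLIDE}

We can now carry out the sliding argument described in the introduction.

\begin{proof}[Proof of Theorem~\ref{ANGLE}]
Let $\rho$ and $X=X_\e$ be as in Lemma~\ref{FIELD}, and set
$$ \Phi_\theta(z):=z+\theta X(z),\qquad F_\e:=F+i\e,\qquad
M:=1+\max_{[-d,0]}|v'|.$$
Note that $|x+iv(x)|\le M|x|$ for $x\in[-d,0]$. We take $\theta_0\in(0,1)$ so
small that $\theta_0|DX|\le\frac1{4M}$ for all~$\e$. We will reduce $\theta_0$
twice more, each time only in terms of $s$, $d$ and~$v$.

For $\theta\in[0,\theta_0]$, the map $\Phi_\theta$ is a diffeomorphism of the
plane. It is the identity outside $B_{2\rho}$, so it maps $B_{2\rho}$ onto
itself. Since $X(0)=X(i\e)=0$,
\begin{equation}\label{TIPS}
|\Phi_\theta(z)-z|\le\frac{|z|}{4M}\qquad\text{and}\qquad
|\Phi_\theta(z)-z|\le\frac{|z-i\e|}{4M}\le\frac{|\Phi_\theta(z)-i\e|}{2M}.
\end{equation}

\medskip\noindent\emph{Step 1: the motion of the exterior datum.}
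In the strip $\{-d\le z_1\le0\}$, the set $F_\e$ is the positivity set of the
$M$-Lipschitz function
$$ g(z):=v(z_1)+\e-z_2.$$
Let $z=x+iv(x)\in B_{2\rho}$ with $x\le0$. By the first inequality
in~\eqref{TIPS},
\begin{equation}\label{LEFT}
{\rm Re}\,\Phi_\theta(z)\le\tfrac34\,x\le0.
\end{equation}
By the Mean Value Theorem,
$g(\Phi_\theta(z))=\e-\theta\,\big({\rm Im}\,X(z)-v'(\xi)\,{\rm Re}\,X(z)\big)$
for some $\xi\in[-2\rho,0]$. Hence, after reducing $\theta_0$,
Lemma~\ref{FIELD}(iii) gives
\begin{equation}\label{GAP}
g(\Phi_\theta(z))\ge\frac\e2+
\frac{\theta\,|x|\,|\log m(z)|}{2\,|\log\e|}\,\chi_{B_\rho}(z).
\end{equation}
In particular, $\Phi_\theta(z)\in F_\e$.

\medskip\noindent\emph{Step 2: the first contact is interior, and close to the
origin.}
Suppose that \eqref{INCL} fails along a sequence $\e\searrow0$. By~(F1)
and~\eqref{PAIR}, the functions $u$ and $w$ are continuous in $(-d,1)$. So, over
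this interval, $E$ and $F_\e$ are open, and their boundaries are the graphs of
$u$ and $w+\e$. In particular, the compact set
$K:=\overline E\cap\overline{B_{2\rho}}$ lies in the interior of~$F_\e$.

The points of $E\setminus B_{2\rho}$ do not move, and they belong to~$F_\e$.
Therefore there is a smallest $\theta\in(0,\theta_0]$, depending on~$\e$, for
which $\Phi_\theta(K)\not\subseteq F_\e$. We fix this $\theta$ and write
$\Phi:=\Phi_\theta$. Then $\Phi(K)\subseteq\overline{F_\e}$, so that
\begin{equation}\label{ORD}
\Phi(E)\subseteq F_\e\quad\text{up to a null set,}
\end{equation}
and there is $p\in K$ such that $q:=\Phi(p)$ lies on the graph of $w+\e$. We have
$p\in B_{2\rho}$, since otherwise $q=p\in F_\e$. Also, $p$ lies on the graph
of~$u$, since otherwise $p$ would be interior to $K$, and $q$ would be interior
to~$\overline{F_\e}$.

Step~1 shows that $p_1>0$. If $q_1\le0$, then $q-i\e=q_1+iv(q_1)$, and the second
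part of~\eqref{TIPS} gives $|q-p|\le|q_1|/2$. This would force $p_1\le0$.
Consequently both $p$ and $q$ lie in~$\Omega$, and (F1) yields
\begin{equation}\label{EQ}
H_E(p)=0=H_{F_\e}(q).
\end{equation}

By Lemma~\ref{FIELD}(ii), $|q-p|\le C/|\log\e|$. Thus, as $\e\searrow0$, every
limit point of $p$ lies on the graphs of both $u$ and $w$ over $[0,2\rho]$.
By~\eqref{PAIR}, the only such point is the origin. Hence
$$ R:=m(p)\quad\text{satisfies}\quad R\ge\e\quad\text{and}\quad
R\to0\ \text{ as }\e\searrow0.$$
In the rest of the proof, $\e$ is a sufficiently small element of our sequence.

\medskip\noindent\emph{Step 3: an upper bound for the curvature.}
We have $p\in B_\rho\cap\{z_1>0\}$, so $\Phi$ is holomorphic near~$p$.
By~\eqref{EQ}, Lemma~\ref{CONF} and Lemma~\ref{FIELD}(ii),
$$ H_{\Phi(E)}(q)\le C\theta\int_{\R^2}
\left(\frac1{m(z)\,|\log\e|}+\frac{\e^2}{m(z)^3}\right)
\frac{dz}{|z-p|^{1+s}}.$$
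The function $m$ is $1$-Lipschitz. So in $B_{R/2}(p)$ we have $m\ge R/2$, and the
integral of $|z-p|^{-1-s}$ over this ball is $CR^{1-s}$. Outside this ball we
have $5|z-p|\ge|z|+R$, and we use that
$$ \int_{\R^2}\frac{dz}{|z|\,(|z|+R)^{1+s}}=\frac{2\pi}{sR^{s}}
\qquad\text{and}\qquad\int_{\R^2}\frac{\e^2\,dz}{m(z)^3}=2\pi\e.$$
Recalling that $\e\le R$, we conclude that
\begin{equation}\label{UP}
H_{\Phi(E)}(q)\le\frac{C\theta}{R^{1+s}}\left(\e+\frac{R}{|\log\e|}\right).
\end{equation}

\medskip\noindent\emph{Step 4: a lower bound for the curvature.}
Let
$$ \sigma:=\e+\frac{\theta R\,|\log R|}{|\log\e|},\qquad
S:=\Big\{x+iv(x)+ih\ :\ -2R<x<-R,\ \ 0<h<\frac{\sigma}{8M}\Big\}.$$
Since $\e\le R<1$, we have $\sigma\le2R$. We claim that
\begin{equation}\label{WEDGE}
\Phi(S)\subseteq F_\e\setminus\Phi(E).
\end{equation}
Indeed, $S$ is disjoint from $E$, so $\Phi(S)$ is disjoint from~$\Phi(E)$. Now
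let $z+ih\in S$, with $z=x+iv(x)$. As $R$ is small, $z\in B_\rho$ and
$m(z)\le3MR\le\sqrt R$. Thus \eqref{LEFT} and~\eqref{GAP} give
$$ {\rm Re}\,\Phi(z)\le-\frac{3R}4\qquad\text{and}\qquad
g(\Phi(z))\ge\frac\sigma4.$$
On the other hand, $|\Phi(z+ih)-\Phi(z)|\le2h<\frac{\sigma}{4M}\le\frac R2$.
Hence $\Phi(z+ih)$ has real part in $(-d,0)$, and $g(\Phi(z+ih))>0$. This
proves~\eqref{WEDGE}.

The set $\Phi(S)$ lies in $B_{CR}(q)$, and its area is at least
$|S|/4=R\sigma/(32M)$. Therefore, by \eqref{EQ}, \eqref{ORD} and~\eqref{WEDGE},
\begin{equation}\label{DOWN}
H_{\Phi(E)}(q)=H_{\Phi(E)}(q)-H_{F_\e}(q)
=2\int_{F_\e\setminus\Phi(E)}\frac{dz}{|z-q|^{2+s}}
\ge\frac{c\,\sigma}{R^{1+s}}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Comparing \eqref{UP} and~\eqref{DOWN}, we obtain
$$ \e+\frac{\theta R}{|\log\e|}\,|\log R|\le
C_1\theta_0\,\e+\frac{\theta R}{|\log\e|}\,C_1,$$
where $C_1$ depends only on $s$, $d$ and~$v$, and is not affected by
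reducing~$\theta_0$. Our last requirement on $\theta_0$ is that
$C_1\theta_0\le1$. Since $\theta>0$, it follows that $|\log R|\le C_1$. This
contradicts the fact that $R\to0$.
\end{proof}

\section{Adding up the angles, and proof of Theorem~\ref{MAIN}}\label{SMAIN}

It remains to apply Theorem~\ref{ANGLE} along a chain of intermediate graphs.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
After a vertical translation, $v(0)=0$. Let $\ell$ be the left derivative of $v$
at~$0$, and let $E_\tau$ be the subgraph of~$u_\tau$. By the comparison
principle (Lemma~\ref{COMP}), if $0\le\tau<\tau'$, then $u_\tau\le u_{\tau'}$
in~$\R$, with strict inequality in~$(0,1)$.

Suppose that \eqref{JUMP} fails for some $t>0$. By this monotonicity
and~\eqref{HYP},
$$ \lim_{x\searrow0}u_\tau(x)=0\qquad\text{for all }\tau\in[0,t].$$
So the pair $u_\tau,u_{\tau'}$ satisfies~\eqref{PAIR} whenever
$0\le\tau<\tau'\le t$.

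Let $\theta_0$ and $X_\e$ be given by Theorem~\ref{ANGLE}, and fix $N\in\N$ with
$N\arctan(\theta_0/2)\ge2\pi$. As $\theta$ runs through $[0,\theta_0]$, the
argument of $(1+i\theta/2)^N$ makes at least one full turn. Hence we can fix
$\theta\in[0,\theta_0]$ such that
\begin{equation}\label{ABOVE}
b:=-i\Big(1+\frac{i\theta}2\Big)^N\qquad\text{satisfies}\qquad
b_1<0\quad\text{and}\quad b_2>\ell b_1.
\end{equation}
We define
$$ z^{(0)}:=-i\sqrt\e\in E_0,\qquad
z^{(j+1)}:=z^{(j)}+\theta X_\e(z^{(j)})-i\e\quad\text{for }j=0,\dots,N-1.$$
If $\e$ is small, \eqref{INCL} holds for each of the $N$ pairs
$E_{jt/N}\subseteq E_{(j+1)t/N}$. By induction, $z^{(j)}\in E_{jt/N}$ for
$j=0,\dots,N$. Also by induction, using~\eqref{LIM},
$$ \lim_{\e\searrow0}\frac{z^{(j)}}{\sqrt\e}=-i\Big(1+\frac{i\theta}2\Big)^j.$$
In particular $z^{(N)}/\sqrt\e\to b$, so $z^{(N)}_1\in(-d,0)$ for small~$\e$.
The inclusion $z^{(N)}\in E_t$ then means that $z^{(N)}_2<v(z^{(N)}_1)$.
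Dividing by $\sqrt\e$ and letting $\e\searrow0$, we get $b_2\le\ell b_1$, which
contradicts~\eqref{ABOVE}.
\end{proof}

\appendix

\section{The comparison principle}\label{SCOMP}

Comparison principles for nonlocal minimal graphs are well known, see for
instance~\cite{CL}. We include the usual cut-and-paste argument, which needs no
information on the boundary behavior of the graphs beyond their boundedness.

\begin{lemma}\label{COMP}
Let $u$ and $w$ be $s$-minimal graphs whose restrictions to $\R\setminus(0,1)$
are continuous and satisfy $u\le w$ and $u\not\equiv w$. Then $u<w$ in~$(0,1)$.
\end{lemma}

\begin{proof}
Let $E$ and $F$ be the subgraphs of $u$ and~$w$, so that $|F\setminus E|>0$.
By~(F2), the set $A:=E\setminus F$ is contained in a rectangle
$Q:=(0,1)\times(-h,h)$. For small $\delta>0$, let
$Q_\delta:=(\delta,1-\delta)\times(-h,h)$ and $A_\delta:=A\cap Q_\delta$.
Comparing $E$ with $E\setminus A_\delta$, and $F$ with $F\cup A_\delta$,
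in~$Q_\delta$, we find that
$$ \I(A_\delta,E^c)\le\I(A_\delta,E\setminus A_\delta)\qquad\text{and}\qquad
\I(A_\delta,F)\le\I(A_\delta,F^c\setminus A_\delta),$$
and both left hand sides are finite. We add these inequalities and cancel the
finite terms $\I(A_\delta,E\cap F)$ and $\I(A_\delta,E^c\cap F^c)$, which appear
on both sides. This leaves
$$ \I(A_\delta,F\setminus E)\le\I(A_\delta,A\setminus A_\delta)
\le\frac{2\pi}s\int_{Q\setminus Q_\delta}\frac{dz}{{\rm dist}(z,Q_\delta)^{s}}
=O(\delta^{1-s}).$$
Letting $\delta\searrow0$, we get $\I(A,F\setminus E)=0$, and hence $|A|=0$.
By continuity, $u\le w$ in~$(0,1)$.

If the two graphs met at a point $p\in\Omega$, then (F1) would give
$$ 0=H_E(p)-H_F(p)=2\int_{F\setminus E}\frac{dz}{|z-p|^{2+s}}>0.$$
Hence $u<w$ in~$(0,1)$.
\end{proof}

\begin{thebibliography}{DDFV19}

\bibitem[BFV14]{BFV}
B.~Barrios, A.~Figalli and E.~Valdinoci,
\emph{Bootstrap regularity for integro-differential operators and its
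application to nonlocal minimal surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 609--639.

\bibitem[CC19]{CC}
X.~Cabr\'e and M.~Cozzi,
\emph{A gradient estimate for nonlocal minimal graphs},
Duke Math. J. \textbf{168} (2019), 775--848.

\bibitem[CDSS16]{CDSS}
L.~Caffarelli, D.~De~Silva and O.~Savin,
\emph{Obstacle-type problems for minimal surfaces},
Comm. Partial Differential Equations \textbf{41} (2016), 1303--1323.

\bibitem[CRS10]{CRS}
L.~Caffarelli, J.-M.~Roquejoffre and O.~Savin,
\emph{Nonlocal minimal surfaces},
Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[Coz15]{Coz}
M.~Cozzi,
\emph{On the variation of the fractional mean curvature under the effect of
$C^{1,\alpha}$ perturbations},
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 5769--5786.

\bibitem[CL21]{CL}
M.~Cozzi and L.~Lombardini,
\emph{On nonlocal minimal graphs},
Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~136.

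\bibitem[DDFV19]{DDFV}
S.~Dipierro, A.~Dzhugan, N.~Forcillo and E.~Valdinoci,
\emph{Enhanced boundary regularity of planar nonlocal minimal graphs, and a
butterfly effect}, arXiv:1912.05794 (2019).

\bibitem[DSV16]{DSV16}
S.~Dipierro, O.~Savin and E.~Valdinoci,
\emph{Graph properties for nonlocal minimal surfaces},
Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~86.

\bibitem[DSV17]{DSV17}
S.~Dipierro, O.~Savin and E.~Valdinoci,
\emph{Boundary behavior of nonlocal minimal surfaces},
J. Funct. Anal. \textbf{272} (2017), 1791--1851.

\bibitem[DSV20a]{DSV20a}
S.~Dipierro, O.~Savin and E.~Valdinoci,
\emph{Nonlocal minimal graphs in the plane are generically sticky},
Comm. Math. Phys. \textbf{376} (2020), 2005--2063; arXiv:1904.05393.

\bibitem[DSV20b]{DSV20b}
S.~Dipierro, O.~Savin and E.~Valdinoci,
\emph{Boundary properties of fractional objects: flexibility of linear equations
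and rigidity of minimal graphs},
J. Reine Angew. Math. \textbf{769} (2020), 121--164.

\bibitem[DSV26]{DSV26}
S.~Dipierro, O.~Savin and E.~Valdinoci,
\emph{Regularity of the trace of nonlocal minimal graphs},
arXiv:2601.20484 (2026).

\bibitem[Joh61]{John}
F.~John,
\emph{Rotation and strain},
Comm. Pure Appl. Math. \textbf{14} (1961), 391--413.

\bibitem[SV13]{SV}
O.~Savin and E.~Valdinoci,
\emph{Regularity of nonlocal minimal cones in dimension~2},
Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.

\end{thebibliography}

\end{document}
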